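\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Tr}{Tr}

\title[$p$-density and additive characters]{$p$-density, exponential sums and the ring of additive characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blache showed that the $p$-density of a finite set $D\subset\N^r$ is the optimal lower bound for the valuations of the exponential sums attached to polynomials with exponents in $D$. We give a short, self-contained proof. The bound and its optimality come together from one change of basis in the ring spanned by the additive characters of a finite field. We assume neither Stickelberger's theorem nor any result of Dwork's theory.
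\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the divisibility of exponential sums over a field with $q=p^m$ elements by powers of $p$. Stickelberger \cite{st} settled the case of Gauss sums. Ax \cite{ax} expanded an additive character as a polynomial whose coefficients are Gauss sums, and deduced a strong form of the Chevalley--Warning theorem. His estimate was refined by Katz \cite{ka} for systems of equations, by Adolphson and Sperber \cite{as} in terms of the Newton polyhedron, and by Moreno and Moreno \cite{mm} in terms of the base $p$ digits of the exponents.

\medskip

For a fixed field and a fixed set $D$ of exponents, Moreno, Shum, Castro and Kumar \cite{msck} found the best possible bound: it is given by the least digit sum of a solution to a system of congruences modulo $q-1$. Blache \cite{bl} let $q$ vary. He proved that this bound, once normalized, has a minimum $\pi_p(D)$, which he named the $p$-density. His main theorem states that all the sums attached to $D$ have $q$-adic valuation at least $\pi_p(D)$, and that one of them has exactly this valuation.

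\medskip

His proof quotes the bound and its sharpness from \cite[Theorems 8 and 9]{msck}. These rest in turn on Stickelberger's theorem, on Ax's expansion and, for sharpness, on a separate proof that the leading terms do not always cancel. Later work uses similar tools. The congruences in \cite{bl2} start from Dwork's splitting function. The extension to twisted sums in \cite{ph} quotes a congruence of Adolphson and Sperber. The divisibility criterion of Huang, Deng and Hu \cite{hdh}, which extends that of Ward \cite{wa}, combines Stickelberger's theorem with a Vandermonde matrix. There is an elementary method in \cite{crrm}, but it concerns prime fields, whereas the density involves all powers of $p$.

\medskip

Here we prove Blache's theorem from the orthogonality relations. Let $\omega$ be the Teichm\"uller lift, $\lambda=\zeta_p-1$, and $\sigma_p(u)$ the sum of the base $p$ digits of $u$. We show that the additive characters of $\F_q$ and the functions $\lambda^{\sigma_p(u)}\omega^u$, $0\leq u\leq q-1$, span the same lattice. One inclusion holds because the span of the characters is a ring, and the other because each of its elements has sum divisible by $q$. It follows that the exponential sums generate the same ideal as certain sums of monomials, which are computed at sight. An equality of ideals gives the bound and its sharpness at once. So no Jacobi sum, product formula for Gauss sums or $p$-adic series is needed, and there is no cancellation to rule out.

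\medskip

The argument has several antecedents. Tate and Oort \cite{to} and Raynaud \cite{ra} decompose the group algebra of $\F_q$ under the action of $\F_q^\times$, and the ring we use is a copy of this algebra. The steps of Lemma \ref{basis} parallel those of the classical proof of Stickelberger's theorem \cite[Chapter 14]{ir}; see Remark \ref{stick}. Reading a least valuation after an invertible change of coordinates is the method of \cite{hdh}. What we add is a direct proof of the change of basis, which replaces the whole chain of results described above. For the existence of the minimum we keep Blache's pigeonhole idea, and shorten it with a graph of carries, a device used for digit sums by Hollmann and Xiang \cite{hx}.

\medskip

Section 2 recalls the definition of the $p$-density and shows that the minimum exists. Section 3 contains the change of basis and the proof of the theorem.

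\section{$p$-density}

Throughout, $p$ is a prime and $D=\{\bd_1,\dots,\bd_n\}$ is a finite subset of $\N^r$, with $\bd_i=(d_{i1},\dots,d_{ir})$. Our only hypothesis is that $D_j:=\sum_i d_{ij}$ is positive for each $1\leq j\leq r$. For $U=(u_1,\dots,u_n)\in\N^n$ we write
$$U\cdot D:=\sum_{i=1}^n u_i\bd_i\in\N^r,\qquad \sigma_p(U):=\sum_{i=1}^n\sigma_p(u_i).$$

\begin{definition}
i/ For $m\geq1$, let $E_D(m)$ be the set of $U\in\{0,\dots,p^m-1\}^n$ such that every coordinate of $U\cdot D$ is a positive multiple of $p^m-1$. It contains $(p^m-1,\dots,p^m-1)$. Put $\sigma_p(D,m):=\min_{U\in E_D(m)}\sigma_p(U)$.

ii/ The \emph{carry graph} has vertex set $\prod_{j=1}^r\{1,\dots,D_j\}$. For $C\in\{0,\dots,p-1\}^n$, it has an arrow from $\be$ to $\be'$, with label $C$ and weight $\sigma_p(C)$, whenever
$$\be+C\cdot D=p\,\be'.$$
\end{definition}

\begin{lemma}
\label{walk}
Let $U=\sum_{k=0}^{m-1}p^kC_k$, with $C_k\in\{0,\dots,p-1\}^n$. Then $U\in E_D(m)$ if and only if $C_0,\dots,C_{m-1}$ are the successive labels of a closed walk in the carry graph.
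\end{lemma}

\begin{proof}
Given $\be_0\in\Q^r$, put $\be_{k+1}=(\be_k+C_k\cdot D)/p$ for $0\leq k<m$. Then $p^m\be_m=\be_0+U\cdot D$, so that $\be_m=\be_0$ exactly when $U\cdot D=(p^m-1)\be_0$. Hence a closed walk gives an element of $E_D(m)$.

Conversely, let $U\in E_D(m)$ and take $\be_0=U\cdot D/(p^m-1)$. This vector is integral and lies in the box $\prod_j(0,D_j]$. The recursion preserves the box. All the $\be_k$ are integral, by descending induction from $\be_m=\be_0$, since $\be_k=p\,\be_{k+1}-C_k\cdot D$. Thus they are the vertices of a closed walk.
\end{proof}

\begin{proposition}
\label{min}
The ratio $\sigma_p(D,m)/m$, $m\geq 1$, takes a least value, and does so for some $m\leq D_1\cdots D_r$.
\end{proposition}

\begin{proof}
By Lemma \ref{walk}, this ratio is the least mean weight of a closed walk of length $m$. A closed walk of length greater than $D_1\cdots D_r$ repeats a vertex before it closes. It therefore splits into two shorter closed walks, one of which has mean weight no larger than its own. Iterating, we are reduced to the finitely many closed walks of length at most $D_1\cdots D_r$.
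\end{proof}

\begin{definition}[Blache]
The \emph{$p$-density} of $D$ is
$$\pi_p(D):=\min_{m\geq1}\frac{\sigma_p(D,m)}{m(p-1)}.$$
\end{definition}

\section{Valuation of exponential sums}

Let $q=p^m$, and let $\F_q[D]$ be the space of polynomials $f=\sum_{i=1}^n a_i\bx^{\bd_i}$ with $a_i\in\F_q$. For a nontrivial additive character $\psi$ of $\F_q$, put
$$S_q(f):=\sum_{\bx\in\F_q^r}\psi(f(\bx)).$$

We work in $\OO=\Z_p[\zeta_p,\zeta_{q-1}]$, where $\zeta_k$ is a primitive $k$-th root of unity. This is a discrete valuation ring with residue field $\F_q$ and uniformizer $\lambda=\zeta_p-1$, and the valuation $v$ with $v(\lambda)=1$ satisfies $v(p)=p-1$ \cite[Chapter IV, \S4]{se}. Thus $v(q)=m(p-1)$, and the $q$-adic valuation is $v_q=v/v(q)$.

The additive characters of $\F_q$ are the maps $t\mapsto\psi(at)$, $a\in\F_q$. Changing $\psi$ amounts to multiplying $f$ by a nonzero constant, so we may take $\psi(t)=(1+\lambda)^{\Tr t}$, where $\Tr t=t+t^p+\dots+t^{p^{m-1}}$.

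The Teichm\"uller lift $\omega:\F_q\to\OO$ sends $0$ to $0$, and $t\neq0$ to the $(q-1)$-th root of unity with residue $t$. It is multiplicative. With the convention $0^0=1$, we have for every integer $k\geq0$
\begin{equation}
\label{orth}
\sum_{t\in\F_q}\omega(t)^k=
\begin{cases}
q & \text{if } k=0,\\
q-1 & \text{if $k$ is a positive multiple of } q-1,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}
\label{basis}
The additive characters of $\F_q$ and the functions
$$b_u:=\lambda^{\sigma_p(u)}\omega^u,\qquad 0\leq u\leq q-1,$$
span the same $\OO$-module of functions from $\F_q$ to $\OO$.
\end{lemma}

\begin{proof}
Let $A$ be the span of the characters. They form a group, they are permuted by the substitution $t\mapsto t^p$, and each has sum $0$ or $q$. Hence $A$ is a ring under pointwise multiplication, it is stable under this substitution, and
\begin{equation}
\label{div}
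\sum_{t\in\F_q}h(t)\in q\,\OO\qquad\text{for all } h\in A.
\end{equation}

We first show that $b_u\in A$. The function
$$g(t):=\sum_{a\neq0}\omega(a)^{-1}\big(\psi(at)-1\big)$$
belongs to $A$. It vanishes at $0$, and replacing $a$ by $a/t$ for $t\neq0$ shows that $g=g(1)\,\omega$. By the binomial formula, $(\psi(a)-1)/\lambda$ lies in $\OO$ and has residue $\Tr a$. So the residue of $g(1)/\lambda$ is
$$\sum_{a\neq0}a^{-1}\Tr a=\sum_{k=0}^{m-1}\sum_{a\neq0}a^{p^k-1}=-1,$$
only $k=0$ contributing. Thus $g(1)/\lambda$ is a unit and $\lambda\omega\in A$. The substitution $t\mapsto t^p$ gives $\lambda\omega^{p^k}\in A$ for all $k$. Writing $u=\sum_k c_kp^k$ in base $p$, we obtain $b_u=\prod_k(\lambda\omega^{p^k})^{c_k}\in A$.

Conversely, let $h\in A$. After subtracting $h(0)b_0$ we may assume that $h(0)=0$. Fourier inversion on $\F_q^\times$ then gives
$$h=\sum_{u=1}^{q-1}\gamma_u\,\omega^u,\qquad \gamma_u=\frac1{q-1}\sum_{t\in\F_q}h(t)\,\omega(t)^{q-1-u}.$$
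Applying \eqref{div} to the product $h\,b_{q-1-u}\in A$, we get
$$v(\gamma_u)\geq m(p-1)-\sigma_p(q-1-u)=\sigma_p(u),$$
since the digits of $u$ and $q-1-u$ add up to $p-1$ in each of the $m$ places. Therefore $h$ is an $\OO$-linear combination of the $b_u$.
\end{proof}

We can now prove Blache's theorem, together with the exact result of \cite{msck} for each field. For a given polynomial in which all the variables occur, one takes for $D$ its set of exponents.

\begin{theorem}
\label{main}
For every $q=p^m$,
\begin{equation}
\label{exact}
\min_{f\in\F_q[D]}v_q(S_q(f))=\frac{\sigma_p(D,m)}{m(p-1)}.
\end{equation}
Consequently
$$v_q(S_q(f))\geq\pi_p(D)$$
for every power $q$ of $p$ and every $f\in\F_q[D]$. Equality holds for some $q=p^m$ with $m\leq D_1\cdots D_r$ and some $f\in\F_q[D]$.
\end{theorem}

\begin{proof}
Substitute $t=\bx^{\bd_i}$ in Lemma \ref{basis} and multiply over $i$. We find that the two families of functions on $\F_q^r$
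$$\prod_{i=1}^n\psi(a_i\bx^{\bd_i})\quad(a_i\in\F_q)\qquad\text{and}\qquad\prod_{i=1}^n b_{u_i}(\bx^{\bd_i})\quad(0\leq u_i\leq q-1)$$
span the same $\OO$-module. Now sum over $\bx$. The numbers $S_q(f)$, $f\in\F_q[D]$, generate the same ideal of $\OO$ as the numbers
$$T_U:=\lambda^{\sigma_p(U)}\prod_{j=1}^r\ \sum_{t\in\F_q}\omega(t)^{(U\cdot D)_j},\qquad U\in\{0,\dots,q-1\}^n.$$
Hence $\min_f v(S_q(f))=\min_U v(T_U)$.

By \eqref{orth}, $T_U=0$ unless $U\cdot D\equiv0\pmod{q-1}$, and in that case
$$v(T_U)=\sigma_p(U)+m(p-1)\,z(U),$$
where $z(U)$ is the number of zero coordinates of $U\cdot D$. Suppose that $(U\cdot D)_j=0$, and choose $i$ with $d_{ij}>0$; then $u_i=0$. Replacing $u_i$ by $q-1$ preserves the congruence, adds $m(p-1)$ to $\sigma_p(U)$ and lowers $z(U)$ by at least one, so it does not increase $v(T_U)$. The minimum is therefore reached with $z(U)=0$, that is, on $E_D(m)$, and it equals $\sigma_p(D,m)$.

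This proves \eqref{exact}. The other assertions follow from Proposition \ref{min} and the definition of $\pi_p(D)$.
\end{proof}

\begin{remark}
\label{stick}
Stickelberger's formula for the valuation of Gauss sums is a by-product. For $0<u<q-1$ put $G_u=\sum_{t\neq0}\psi(t)\omega(t)^{-u}$. In the basis $\omega^0,\dots,\omega^{q-1}$, the coefficient of $\omega^u$ in $t\mapsto\psi(at)$ is $\omega(a)^uG_u/(q-1)$. By Lemma \ref{basis} these coefficients generate the ideal $\lambda^{\sigma_p(u)}\OO$, so $v(G_u)=\sigma_p(u)$.

Conversely the lemma can be deduced from this formula, and we claim no novelty for its statement. Its proof shares with the classical one the first order computation of $g(1)$. The ring structure of $A$ takes the place of Jacobi sums, and \eqref{div} takes the place of the identity $G_uG_{q-1-u}=\pm q$.
\end{remark}

\begin{remark}
As in \cite{bl}, the polynomial giving equality has its exponents in $D$, but some of its coefficients may vanish. This cannot be avoided: for $D=\{1\}$ we have $\pi_p(D)=1$, while $S_q(ax)=0$ for $a\neq0$.

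When $\pi_p(D)<1$, however, all the coefficients can be taken nonzero. Indeed $\sum_{a\in\F_q}S_q(f+a\bx^{\bd_i})$ is divisible by $q$. So if $f$ gives equality and $a_i=0$, then $f+a\bx^{\bd_i}$ also gives equality for some $a\neq0$, and we can repeat this for each missing monomial.
\end{remark}

\begin{thebibliography}{99}

\bibitem{as} A. Adolphson, S. Sperber, \emph{$p$-adic estimates for exponential sums and the theorem of Chevalley--Warning}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 545--556.

\bibitem{ax} J. Ax, \emph{Zeroes of polynomials over finite fields}, Amer. J. Math. \textbf{86} (1964), 255--261.

\bibitem{bl} R. Blache, \emph{$p$-density, exponential sums and Artin-Schreier curves}, arXiv:0812.3382 (2008).

\bibitem{bl2} R. Blache, \emph{Congruences for $L$-functions of additive exponential sums}, arXiv:1206.1387 (2012).

\bibitem{crrm} F. N. Castro, H. Randriam, I. Rubio, H. F. Mattson, Jr., \emph{Divisibility of exponential sums via elementary methods}, J. Number Theory \textbf{130} (2010).

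\bibitem{hx} H. D. L. Hollmann, Q. Xiang, \emph{A proof of the Welch and Niho conjectures on cross-correlations of binary $m$-sequences}, Finite Fields Appl. \textbf{7} (2001), 253--286.

\bibitem{hdh} H. Huang, H. Deng, S. Hu, \emph{Divisibility of trace codes}, arXiv:2605.19857 (2026).

\bibitem{ir} K. Ireland, M. Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., Graduate Texts in Math. 84, Springer, 1990.

\bibitem{ka} N. M. Katz, \emph{On a theorem of Ax}, Amer. J. Math. \textbf{93} (1971), 485--499.

\bibitem{mm} O. Moreno, C. J. Moreno, \emph{Improvements of the Chevalley--Warning and the Ax--Katz theorems}, Amer. J. Math. \textbf{117} (1995), 241--244.

\bibitem{msck} O. Moreno, K. W. Shum, F. N. Castro, P. V. Kumar, \emph{Tight bounds for Chevalley--Warning--Ax--Katz type estimates, with improved applications}, Proc. London Math. Soc. (3) \textbf{88} (2004), 545--564.

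\bibitem{ph} A. Phigareau, \emph{The $p$-powers dividing certain exponential sums}, arXiv:2604.26234 (2026).

\bibitem{ra} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem{se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem{st} L. Stickelberger, \emph{Ueber eine Verallgemeinerung der Kreistheilung}, Math. Ann. \textbf{37} (1890), 321--367.

\bibitem{to} J. Tate, F. Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 1--21.

\bibitem{wa} H. N. Ward, \emph{Weight polarization and divisibility}, Discrete Math. \textbf{83} (1990), 315--326.

\end{thebibliography}

\end{document}
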